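\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\trel}{t_{\rm rel}}
\newcommand{\lmax}{\ell_{\max}}

\begin{document}

\title{The Longest Increasing Subsequence Problem is glassy at every temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of the thermal Longest Increasing Subsequence (LIS) problem by Franz and Mulet suggest that local Monte Carlo dynamics arrests at a condensation transition near $T=0.1$, and that sparsity of solutions, rather than barriers, is responsible. We prove that the dynamics is glassy at every temperature, including $T=\infty$. For a random sequence of $N$ numbers its relaxation time lies between $\exp(N^{1/40-o(1)})$ and $\exp(N^{1/4+o(1)})$. Every smooth macroscopic shape of the subsequence is metastable, and there are initial states from which the length remains polylogarithmic for a superpolynomial time. The proof constructs free-energy barriers and uses no exact solution. We also prove that there is no condensation at any positive temperature, and that the energy barrier governing logarithmic annealing is $N^{1/6+o(1)}$.
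\end{abstract}

\maketitle

\section{Introduction}

Ulam's problem asks for the length $\lmax$ of the longest increasing subsequence of $N$ random numbers~\cite{Ulam}. Its ground states are well understood. One has $\lmax\sim2\sqrt N$~\cite{LLN}, with Tracy--Widom fluctuations of order $N^{1/6}$~\cite{BDJ}, and the optimal subsequence is a directed polymer in the Kardar--Parisi--Zhang (KPZ) class~\cite{PS,DV}.

Much less is known at positive temperature, where no exact solution is available. Krabbe \textit{et al.}~\cite{Krabbe} took minus the length as an energy and sampled the Gibbs measure numerically. Franz and Mulet~\cite{FM} then simulated a local dynamics that inserts or removes one element at a time. They report a Schottky crossover at $T\approx0.38$, above which the energy relaxes quickly, and a condensation onto the ground states at $T\approx0.10$, where the dynamics arrests. They attribute the arrest to the sparsity of the solution space and not to energetic barriers.

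Barriers for directed polymers have a longer history. Huse and Henley~\cite{HH} proposed that they scale like the energy fluctuations, here $N^{1/6}$. Mikheev, Drossel and Kardar~\cite{MDK} supported this at zero temperature, numerically and heuristically. They bounded the barrier from below by the energy profile on a transverse line, and from above by a recursive construction. Monthus and Garel~\cite{MG} conjectured a larger exponent, corresponding here to $N^{1/4}$. We know of no earlier proof of slow relaxation for the thermal LIS problem at any fixed temperature.

Here we give such a proof at all temperatures. We keep the two geometric ideas of Ref.~\cite{MDK}. We also use the method of Newman and Piza~\cite{NP}, developed for Poisson disorder by W\"uthrich~\cite{W}, in which curvature and concentration confine a path to a thin tube and so force its free energy to fluctuate. The new steps turn these fluctuations into barriers that resist a macroscopic force with overwhelming probability, and join such barriers into walls.

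\section{The Model}

We represent the sequence by $N$ independent uniform points in $[0,n]^2$, where $n=\sqrt N$. An increasing subsequence is a \emph{chain}: a set $x$ of sample points increasing in both coordinates. With $\beta=1/T$ and $\lambda=e^\beta$, the Gibbs measure is
\begin{equation}
\mu(x)=\lambda^{|x|}/Z .
\end{equation}

We run the algorithm of Ref.~\cite{FM} in continuous time, with one sweep as the unit. Each point that can be added to $x$ is inserted at rate $1$, and each point of $x$ is removed at rate $1/\lambda$. The relaxation time is
\begin{equation}
\trel=\sup_h\frac{{\rm Var}_\mu h}{\mathcal E(h)},\qquad
\mathcal E(h)=\sum_{x,p}\mu(x)\,[h(x\cup\{p\})-h(x)]^2,
\end{equation}
where the sum runs over allowed insertions. We include the empty chain. Excluding it, as in Ref.~\cite{FM}, changes our bottleneck ratios by at most a factor two.

For $u\le v$ let $R(u,v)=(u_1,v_1]\times(u_2,v_2]$. The \emph{size} $r$ of a rectangle $R$ is the square root of its area. We write $L(R)=L(u,v)$ for the logarithm of the partition function of chains in $R$, and $\ell(R)$ for their maximal length. A chain in $R(u,v)$ \emph{passes through} $y$ if it lies in $R(u,y)\cup R(y,v)$. Such chains have total weight $e^{L(u,y)+L(y,v)}$.

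Translations and the maps $(p_1,p_2)\mapsto(ap_1,p_2/a)$ preserve order and area. They bring a rectangle of size $2\Lambda$ to the \emph{normal form} $[-\Lambda,\Lambda]^2$. In this form we define the profile along the antidiagonal,
\begin{equation}
F(s)=L(u,z(s))+L(z(s),v),\qquad z(s)=(s,-s).
\end{equation}

Throughout, $N$ is large and
\begin{equation}
g=\ln^2N,\qquad 0\le\beta\le g .
\end{equation}
This covers every fixed $T\in(0,\infty]$. The letters $c,C$ denote positive absolute constants. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(N^{-K})$ for every $K$. It suffices to prove such statements for a Poisson process of unit intensity, because conditioning on $N$ points costs a factor $O(\sqrt N)$.

\section{Results}

\subsection{Thermodynamic Analysis}

Let $\Omega_j$ be the number of chains of length $\lmax-j$. The condensation temperature of Ref.~\cite{FM} is the extrapolated limit of the microcanonical temperatures $T_0$ and $T_1$, where $1/T_j=\ln(\Omega_{j+1}/\Omega_j)$. This limit is zero.

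\begin{theorem}\label{th:cond}
There is $c\in(0,1)$ such that w.o.p.
\begin{equation}\label{eq:ratio}
\frac{\Omega_{j+1}}{\Omega_j}\ge\frac{c\sqrt N}{j+1}\qquad\text{for }0\le j\le\sqrt N/2 .
\end{equation}
Hence $T_0,T_1\le(2+o(1))/\ln N$. Moreover, with $j_T=\lfloor c\,e^{-1/T}\sqrt N/4\rfloor$,
\begin{equation}\label{eq:nocond}
\mu\big(|x|\ge\lmax-j_T\big)\le2^{1-j_T}.
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:count}. A decay as slow as $1/\ln N$ is hard to distinguish numerically from a positive limit. The proposed Schottky form of the specific heat $c_v={\rm Var}_\mu|x|/(T^2\sqrt N)$, a fixed curve multiplied by a factor of order $\ln N$, also cannot persist, since $\int_0^\infty c_v\,dT\le\lmax/\sqrt N\to2$.

The static property that controls the dynamics is the roughness of $F$. The mean of $F(s)$ decreases with $s>0$, which pulls the chain towards the diagonal. Disorder nevertheless produces large reversals of this trend. For a barrier height $B\ge g$ set
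\begin{equation}\label{eq:par}
\kappa=B^{-5}g^{-25},\qquad \Lambda_*=g^4\kappa^{-4}=B^{20}g^{104}.
\end{equation}

\begin{proposition}\label{pr:bar}
Fix a rectangle in $[0,n]^2$ of size $2\Lambda\ge2\Lambda_*$. W.o.p., uniformly in the choice of rectangle, there are $\kappa\Lambda\le s<s'\le2\kappa\Lambda$ with
\begin{equation}
F(s')\ge F(s)+B .
\end{equation}
\end{proposition}

A chain through $z(s')$ must therefore cross a free-energy barrier to approach the diagonal. The proof occupies Appendices~\ref{app:free} and~\ref{app:bar}.

\subsection{Consequences for the Dynamics}

Call a set of chains a \emph{$B$-trap} if, from some initial chain, the dynamics remains in the set up to time $e^{B/2}$ with probability at least $1-e^{-B/3}$. The following is our main result.

\begin{theorem}\label{th:main}
Let $0\le\beta\le g$ and $g\le B\le N^{1/51}$. Each of the following holds w.o.p.

(a) The relaxation time satisfies
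\begin{equation}
\exp\big(N^{1/40}g^{-7}\big)\le\trel\le\exp\big(N^{1/4}g^{4}\big).
\end{equation}

(b) The chains of length at most $B^{25}g^{130}$ form a $B$-trap.

(c) Fix a $C^2$ bijection $\varphi$ of $[0,1]$ with $\varphi'>0$. The chains within distance $B^{20}g^{105}$ of the curve $p_2=n\varphi(p_1/n)$ form a $B$-trap.
\end{theorem}

The lower bounds are proved in Appendix~\ref{app:trap} and the upper bound in Appendix~\ref{app:up}.

With $B=g$, part (b) gives an initial state from which the algorithm sees only chains of length at most $(\ln N)^{310}$ for $N^{(\ln N)/2}$ sweeps, although $\lmax\sim2\sqrt N$. Part (c) shows that the tension of the polymer need not straighten a macroscopically curved shape, even in stretched-exponential time. Both statements hold at $T=\infty$, where all chains have equal weight and the barriers are purely entropic.

At low temperature there are also large barriers in the energy itself. The \emph{depth} of a non-optimal chain $x$ is the least $D$ such that a longer chain can be reached through chains of length at least $|x|-D$. Let $D_*$ be the largest depth. By Hajek's theorem~\cite{Hajek}, annealing with temperature $a/\ln(1+k)$ at step $k$ converges in probability to the set of ground states if and only if $a\ge D_*$.

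\begin{theorem}\label{th:depth}
For every $\epsilon>0$ there is $\delta>0$ such that, for large $N$ and with probability at least $1-\epsilon$,
\begin{equation}
\delta N^{1/6}\le D_*\le CN^{1/6}\ln^3N .
\end{equation}
\end{theorem}

Logarithmic annealing can thus reach the ground state, as observed in Ref.~\cite{FM}, but its prefactor must grow like $N^{1/6+o(1)}$ for convergence. The proof, in Appendix~\ref{app:depth}, uses the exact solution at zero temperature.

\section{Conclusions}

Local dynamics for the LIS problem has a stretched-exponential relaxation time at every temperature, while condensation occurs at no positive temperature. The slowness is caused by barriers, which are strong enough to pin any smooth macroscopic shape.

These results are asymptotic and do not describe the sizes reached in simulations. The traps of Theorem~\ref{th:main} concern suitably chosen initial states, and we have not proved that a particular quench falls into one. The exponents $1/40$ and $25$ are not expected to be optimal. Theorem~\ref{th:depth} confirms the Huse--Henley exponent for the energy barrier. Whether $\ln\trel=N^{1/6+o(1)}$ at fixed temperature is not decided here.

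\appendix

\section{Counting Low-Lying States}\label{app:count}

We use the known tail bound~\cite{LM} for a rectangle of size $r\ge1$ in the Poisson model:
\begin{equation}\label{eq:tail}
\mathbb P\big(|\ell(R)-2r|>a\,r^{1/3}\big)\le Ce^{-ca}.
\end{equation}
In particular $\lmax\ge3n/2$ w.o.p.

Take a chain $x$ of length $\lmax-j\ge n$. The \emph{slot} of $p\in x$ is the open rectangle between its two neighbors, with the corners of the square serving as neighbors at the ends. The widths of the slots sum to at most $2n$, and so do their heights. Thus at most $n/4$ slots have a side longer than $16$.

Every chain lies in one of at most $4^{n+1}$ up-right paths of unit cells. The set within sup-distance $16$ of such a path has area at most $Cn$. By the Poisson tail and a union bound, there is an absolute constant $K\ge1$ such that w.o.p. each of these sets contains at most $Kn/8$ points. A point belongs to at most two slots, so at most $n/4$ of the short slots contain more than $K$ points. Hence at least $n/2$ elements of $x$ have a slot with at most $K$ points.

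Deleting such an element gives a chain $y$ of length $\lmax-j-1$. At most $j+1$ gaps of $y$ are nonempty, since one point from each could be inserted simultaneously. So $y$ arises in at most $K(j+1)$ ways. This proves Eq.~\eqref{eq:ratio} with $c=1/(2K)$.

The weights $\Omega_j\lambda^{-j}$ then at least double at each step up to $j=2j_T$, which gives Eq.~\eqref{eq:nocond}.

\section{Free-Energy Estimates}\label{app:free}

In this appendix and the next we use the Poisson model, which w.o.p. has at most $2N$ points. As $y$ varies there are then at most $(2N+1)^2\le e^{g/4}$ distinct events ``the chain passes through $y$''. A chain in $R(u,v)$ passes through every point of its \emph{polygon}, the piecewise linear curve joining $u$, the points of the chain, and $v$. Therefore
\begin{equation}\label{eq:split}
L(u,y)+L(y,v)\le L(u,v)\le\max_{y'}\,[L(u,y')+L(y',v)]+g ,
\end{equation}
where $u\le y\le v$ is arbitrary and $y'$ runs over the part of the rectangle on any line of slope $-1$ that meets it.

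By the normal form, $\mathbb EL(R)=M(r)$ depends only on the size of $R$.

\begin{lemma}\label{le:free}
The function $M$ is nondecreasing and superadditive, and for $r\ge r'$
\begin{equation}\label{eq:M}
0.4\,(r-r'-1)\le M(r)-M(r')\le8(1+\beta)(r-r').
\end{equation}
W.o.p., simultaneously for all rectangles in $[0,n]^2$,
\begin{equation}\label{eq:conc}
|L(R)-M(r)|\le g^3\sqrt{r+1}.
\end{equation}
Finally, with $f=\lim_{r\to\infty}M(r)/r$, we have $0\le fr-M(r)\le Cg^3\sqrt{r+1}$ for $r\le n$.
\end{lemma}

\begin{proof}
Monotonicity is clear, and superadditivity follows from the first inequality in Eq.~\eqref{eq:split}. Since $M(1)\ge(1-e^{-1})\ln2>0.4$, this gives the lower bound in Eq.~\eqref{eq:M}.

Let $q_p\le\lambda/(1+\lambda)$ be the Gibbs probability that the chain contains $p$. Erasing $p$ from the sample lowers $L$ by $-\ln(1-q_p)$, which is at most $2(1+\beta)q_p$ by convexity. Changing the area is equivalent to changing the intensity, so the Poisson differentiation and Mecke formulas~\cite{LP} give
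\[
\frac{dM}{d(r^2)}=\frac1{r^2}\,\mathbb E\sum_p\big[-\ln(1-q_p)\big]\le\frac{2(1+\beta)}{r^2}\,\mathbb E\,\ell(R).
\]
Superadditivity and Ref.~\cite{LLN} give $\mathbb E\ell(R)\le2r$, and the upper bound follows.

For Eq.~\eqref{eq:conc}, cut $R$ into $k\times k$ equal cells, $k=\lceil r\rceil$, and empty each cell that has more than $g$ points. W.o.p. this changes nothing, and by Cauchy--Schwarz it changes the mean of $L$ by $o(1)$. A chain meets at most one cell on each of the $2k-1$ antidiagonals of cells. Resampling one antidiagonal therefore changes $L$ by at most $\ln[k(1+\lambda)^g]\le2g^2$. By the bounded-differences inequality, a deviation of $\frac12g^3\sqrt{r+1}$ has probability at most $2e^{-g^2/16}$. Take a union bound over rectangles with corners on a grid of mesh $nN^{-3}$. Any other rectangle lies between two grid rectangles whose sizes differ by $O(1/N)$, and Eq.~\eqref{eq:M} completes the proof of Eq.~\eqref{eq:conc}.

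Splitting a square of side $r\in[1,n]$ along its antidiagonal gives two rectangles of size at most $r/2$. Equations~\eqref{eq:split} and~\eqref{eq:conc} then imply $M(r)\le2M(r/2)+Cg^3\sqrt r$. Apply this to $2^ir$, with $N$ replaced by $4^iN$, divide by $2^i$, and sum over $i\ge1$. This bounds $fr-M(r)$, which is nonnegative by superadditivity. For $r<1$ use $f\le8(1+\beta)$.
\end{proof}

We write $\mathcal G$ for the event that Eq.~\eqref{eq:conc} holds and there are at most $2N$ points.

\section{Derivation of the Barriers}\label{app:bar}

We prove Proposition~\ref{pr:bar}. In the normal form use the coordinates $\tau=(p_1+p_2)/2$ and $\xi=(p_1-p_2)/2$. Then $u$ and $v$ sit at $(\tau,\xi)=(\mp\Lambda,0)$, and $z(s)$ sits at $(0,s)$. A rectangle whose corners differ by $(\tau,\xi)$ has size $\sqrt{\tau^2-\xi^2}$. Put
\[
w=B^8g^{28},\qquad d=g^2w^{3/4}=B^6g^{23},\qquad J=\lfloor\kappa\Lambda/d\rfloor\ge g,
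\]
and $s_j=\kappa\Lambda+jd$ for $0\le j\le J$. In the slab $-w\le\tau\le-w/2$ consider the disjoint tubes $U_j=\{|\xi-s_j|<d/2\}$, each of area $wd$.

We show that $F(s_j)$ depends on the slab essentially only through $U_j$, that this dependence produces fluctuations much larger than $B$, and that the overall trend of $F$ is too weak to hide them.

\emph{Step 1: localization.} Assume $\mathcal G$ and let $z=z(s_j)$. A Gibbs chain in $R(u,z)$ passes through $y$ with probability $e^{-\eta(y)}$, where
\[
\eta(y)=L(u,z)-L(u,y)-L(y,z)\ge0 .
\]
We claim that if $y$ lies in the slab and $\eta(y)\le g$, then $y\in U_j$.

Set $y_0=y$ and $t_0=-\tau(y)$. Let $t_i=2^it_0$ for $i<m$ and $t_m=\Lambda$, with $m$ chosen so that $2\le t_m/t_{m-1}<4$. Use Eq.~\eqref{eq:split} to choose successively $y_{i+1}\le y_i$ on the line $\tau=-t_{i+1}$, ending at $y_m=u$, such that
\[
L(u,y_i)\le L(u,y_{i+1})+L(y_{i+1},y_i)+g .
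\]
This can be rewritten as
\[
\eta(y_{i+1})+\big[L(y_{i+1},z)-L(y_{i+1},y_i)-L(y_i,z)\big]\le\eta(y_i)+g .
\]
Both terms on the left are nonnegative, so each bracket is at most $(m+1)g\le g^2$. Let $r,r_1,r_2$ be the sizes of the three rectangles in the bracket. By Lemma~\ref{le:free},
\[
0.4\,(r-r_1-r_2-1)\le M(r)-M(r_1)-M(r_2)\le Cg^3\sqrt{t_i}.
\]
Let $\theta_i=(s_j-\xi(y_i))/t_i$. The function $\sqrt{1-\theta^2}$ has second derivative at most $-1$, so
\[
r-r_1-r_2\ge\tfrac12t_i(\theta_i-\theta_{i+1})^2 .
\]
Hence $|\theta_i-\theta_{i+1}|\le Cg^{3/2}t_i^{-1/4}$. Summing over $i$ and using $|\theta_m|\le2\kappa$ gives
\[
|\xi(y)-s_j|\le2\kappa w+Cg^{3/2}w^{3/4}<d/2 ,
\]
which proves the claim. Thus, except with Gibbs probability $e^{-3g/4}$, the polygon crosses the slab inside $U_j$.

Next let $k=w/g^2$. If $y,y'\in U_j$ lie on the two faces of the slab, then $R(y,y')$ has size at least $w/3$, so $L(y,y')\ge w/10$. The probability of passing through $y$ and $y'$ with at most $k$ points in between is at most
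\[
(1+2N\lambda)^ke^{-w/10}\le e^{2w/g-w/10}.
\]
There are at most $e^{g/2}$ distinct such events. Consequently, on $\mathcal G$ and with Gibbs probability at least $3/4$, the chain has at least $k$ points in $U_j$ and none elsewhere in the slab.

\emph{Step 2: anticoncentration.} Let $\widetilde F_j$ be the value of $F(s_j)$ after erasing the sample points of the slab outside $U_j$. Let $q_p$ now denote occupation probabilities in $R(u,z(s_j))$ after this erasure, and let $A_j$ be the event $\sum_{p\in U_j}q_p\ge k/2$. Step 1 shows that
\begin{equation}\label{eq:tilde}
\text{on $\mathcal G$, every $A_j$ occurs and }|\widetilde F_j-F(s_j)|\le1 .
\end{equation}

Condition on the sample outside the slab, but not on $\mathcal G$. Then $\widetilde F_j$ and $A_j$ depend only on the Poisson points $\omega$ in $U_j$, so they are independent for different $j$. For an interval $I=[a,a+6B]$ define
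\[
\Psi(\omega)=\min\big\{\max\{\widetilde F_j-a+1,\,0\},\ 6B+1\big\}.
\]
This is an increasing function of $\omega$. If $\widetilde F_j\in I$, then
\[
\Psi(\omega)-\Psi(\omega\setminus p)\ge\min\{1,-\ln(1-q_p)\}\ge q_p .
\]
The Mecke formula and Cauchy--Schwarz now give
\[
\frac k2\,\mathbb P(\widetilde F_j\in I,\,A_j)\le\mathbb E\sum_{p\in\omega}\big[\Psi(\omega)-\Psi(\omega\setminus p)\big]={\rm Cov}(\Psi,|\omega|)\le7B\sqrt{wd}.
\]
Since $d/w=B^{-2}g^{-5}$, for every interval $I$ of length $6B$
\begin{equation}\label{eq:anti}
\mathbb P(\widetilde F_j\in I,\,A_j)\le14/\sqrt g .
\end{equation}

\emph{Step 3: the trend.} The sizes $\sqrt{\Lambda^2-s_j^2}$ vary by at most $4\kappa^2\Lambda$. On $\mathcal G$, Lemma~\ref{le:free} and $\Lambda\ge g^4\kappa^{-4}$ give
\[
\widetilde F_0-\widetilde F_J\le Cg\kappa^2\Lambda+Cg^3\sqrt\Lambda\le 2Cg\kappa^2\Lambda\le JB .
\]
The last step uses $B/d=\kappa g^2$, so that $JB\ge g^2\kappa^2\Lambda/2$.

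Suppose that $\mathcal G$ holds and that $F(s_j)<F(s_{j-1})+B$ for every $j$. By Eq.~\eqref{eq:tilde}, the $J$ increments $\widetilde F_{j-1}-\widetilde F_j$ are all at least $-2B$. Their sum is at most $JB$, so at least half of them lie in $[-2B,4B]$, and the corresponding events $A_j$ occur.

Fix the set of these indices and reveal $U_0,U_1,\dots$ in order. Each index in the set costs the factor in Eq.~\eqref{eq:anti}. Summing over the possible sets bounds the probability by
\[
2^J\big(14/\sqrt g\big)^{J/2}\le e^{-J}\le e^{-g}.
\]
This proves Proposition~\ref{pr:bar}.

\section{From Barriers to Traps}\label{app:trap}

We return to $N$ points. The barrier positions come from a finite deterministic list, so almost surely they share no coordinate with a sample point.

For a point $z$ let $S(z)$ be the set of chains with no point to the upper left of $z$. \emph{A chain can leave $S(z)$ in one move only if it passes through $z$.} Indeed, it must accept a point to the upper left of $z$, and any chain point to the lower right of $z$ would forbid this.

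\emph{Lower bound in Theorem~\ref{th:main}(a).} Apply Proposition~\ref{pr:bar} to the whole square with $B=N^{1/40}g^{-6}$, and let $S=S(z(s))$. All chains through $z(s')$ belong to $S$. The chains through $z(s)$ therefore have probability at most $e^{-B}\mu(S)$, and
\[
\mathcal E(\mathbf 1_S)\le Ne^{-B}\mu(S).
\]
Exchanging the coordinates gives a second set $S'$ with the same property. Every chain in $S\cap S'$ passes through $z(s)$, so one of the two sets has measure at most $2/3$. Its indicator gives $\trel\ge e^B/(3N)$.

\emph{Walls.} A \emph{wall} is a deterministic increasing sequence $a_0,\dots,a_m$ in $[0,n]^2$, with $m\le N$, such that:
\begin{itemize}
\item $a_0$ is on the left side of the square and $a_m$ is on the top side;
\item for $0<i<m$, the rectangle $R_i=R(a_{i-1},a_{i+1})$ has size $2\Lambda_i\ge2\Lambda_*$, and in its normal form $a_i\in[-\kappa\Lambda_i,\kappa\Lambda_i]^2$.
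\end{itemize}

W.o.p. Proposition~\ref{pr:bar} holds in every $R_i$. Let $b_i$ be the resulting point $z(s)$. It lies weakly to the lower right of $a_i$. Each coordinate of $b_i-a_i$ is in absolute value at most $4\kappa$ times that of either adjacent step of the wall, so the $b_i$ also form an increasing sequence. Put $S=\bigcap_iS(b_i)$. No chain of $S$ has a point to the upper left of any $a_i$, including $a_0$ and $a_m$. Let $\partial_iS$ consist of the chains of $S$ that pass through $b_i$.

\begin{lemma}\label{le:wall}
For each $i$, $\mu(\partial_iS)\le(N+1)^2e^{-B}\mu(S)$. Consequently $S$ is a $B$-trap.
\end{lemma}

\begin{proof}
We switch pieces of two chains. Use the coordinates $(\tau,\xi)$ of $R_i=R(u,v)$. For an increasing set $P$, the function
\[
\gamma_P(\tau)=\min_{p\in P}\big\{\xi(p)+|\tau-\tau(p)|\big\}
\]
is $1$-Lipschitz and its graph contains $P$. A point $q$ satisfies $\xi(q)\ge\gamma_P(\tau(q))$ exactly when some point of $P$ is weakly to its upper left. Conversely, sample points on a $1$-Lipschitz graph form a chain.

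Take $x\in\partial_iS$ and a chain $y$ in $R_i$ through $z(s')$. Let $\gamma_1$ belong to $x\cup\{b_i\}$ and $\gamma_2$ to $y\cup\{u,z(s'),v\}$. We have $\gamma_2<\gamma_1$ at $\tau=\pm\Lambda_i$, while $\gamma_2(0)=s'>s=\gamma_1(0)$. Let $I$ be the maximal open interval around $0$ on which $\gamma_2>\gamma_1$. Exchange the two graphs over $I$, together with the points of $x$ and $y$ on them. The graphs agree at the ends of $I$, so this produces chains $x'$ and $y'$ with $|x'|+|y'|=|x|+|y|$.

The graph carrying $y'$ contains $u$, $b_i$ and $v$, so $y'$ is a chain in $R_i$ through $z(s)$. The graph $\gamma'$ carrying $x'$ satisfies $\gamma'\ge\gamma_1$ and $\gamma'(0)>s$. Hence $\xi(b_j)<\gamma'(\tau(b_j))$ for every $j$, which implies $x'\in S$.

The pair $(x,y)$ is determined by $(x',y')$ and the set of sample points lying over $I$. There are at most $(N+1)^2$ such sets. Summing the weights gives
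\[
\mu(\partial_iS)\,e^{F(s')}\le(N+1)^2\mu(S)\,e^{F(s)},
\]
which is the first assertion.

The dynamics in which exits from $S$ are rejected has $\mu(\cdot\,|S)$ as a stationary law. Started from this law, its expected number of attempted exits before time $e^{B/2}$ is at most
\[
e^{B/2}N\sum_i\mu(\partial_iS\,|\,S)\le4N^4e^{-B/2}\le\tfrac12e^{-B/3}.
\]
Some initial chain does at least as well, and the two dynamics agree until the first attempted exit.
\end{proof}

\emph{Proof of Theorem~\ref{th:main}(b).} Since $B\le N^{1/51}$, we have $\Lambda_*/\kappa=B^{25}g^{129}=o(n)$. Choose $\rho\in[\Lambda_*/\kappa,2\Lambda_*/\kappa]$ so that $m_0=\kappa^{-1}\ln(n/\rho)$ is an integer, and take the points of a hyperbola
\[
a_i=\big(n-\rho e^{-i\kappa},\ \rho e^{i\kappa}\big),\qquad-m_0\le i\le m_0 .
\]
Here $\Lambda_i=\rho\sinh\kappa\ge\Lambda_*$, and in normal form $a_i=z(\Lambda_i\tanh(\kappa/2))$. So these points form a wall.

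Any sample point with $(n-p_1)p_2\ge2\rho^2$ lies to the upper left of some $a_i$. The chains of $S$ are thus confined to $(n-p_1)p_2<2\rho^2$. This region is covered by $O(\ln N)$ rectangles of area at most $4\rho^2$. In the Poisson model the expected number of chains of length $k$ in one of them is at most $(2\rho)^{2k}/k!^2$, so w.o.p. none contains a chain of length $\lceil6\rho\rceil$. Hence $|x|\le C\rho\ln N\le B^{25}g^{130}$ on $S$.

\emph{Proof of Theorem~\ref{th:main}(c).} Here constants may depend on $\varphi$. Shift the curve upwards by $H$. On the part inside the square, place points with equally spaced abscissas, at a spacing between $C_1\Lambda_*$ and $2C_1\Lambda_*$. For large $C_1$ all $\Lambda_i\ge\Lambda_*$. The distance of $a_i$ from the center of $R_i$ is $O(\Lambda_*^2/n)=o(\kappa\Lambda_*)$, so this is a wall. Take $H=C_2\Lambda_*$ so large that every $R_i$ lies strictly above the original curve.

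Exchanging the coordinates gives a second wall below the curve. Let $S$ be the set of chains that respect both. The switch in Lemma~\ref{le:wall} for the upper wall adds to $x$ only points above the curve, and these cannot violate the lower constraints. The same holds with the walls exchanged. The lemma therefore applies to $S$, with twice as many exits. Finally, any point farther than $C_3\Lambda_*$ above the curve lies to the upper left of a node of the upper wall, and symmetrically below. Since $C_3\Lambda_*\le B^{20}g^{105}$, the claim follows.

\section{Upper Bound on the Relaxation Time}\label{app:up}

The next lemma is deterministic and holds for every $\beta\ge0$. It implements the recursive idea of Ref.~\cite{MDK} through block dynamics~\cite{Mart}.

\begin{lemma}\label{le:up}
Let $f>0$ and $\Delta\ge\max(f,g)$. If $|L(R)-fr|\le\Delta$ for all rectangles in $[0,n]^2$, then $\ln\trel\le C\Delta\ln N$.
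\end{lemma}

By Lemma~\ref{le:free}, w.o.p. we may take $\Delta=Cg^3N^{1/4}$. This gives the upper bound in Theorem~\ref{th:main}(a).

\begin{proof}
Let $\mathcal T(r)$ be the largest relaxation time in a rectangle of size at most $r$. Take $R$ of size $r$, put $\varepsilon=\Delta/(fr)\ge1/n$, and let $\varepsilon_0$ be a small absolute constant.

If $\varepsilon\ge\varepsilon_0$, then $L(R)\le C\Delta$. Every chain has probability at least $e^{-L(R)}$ and is at most $N$ deletions from the empty chain. Cauchy--Schwarz along these deletions bounds the relaxation time by $Ne^{L(R)}\le e^{C\Delta}$.

Otherwise rescale $R$ to the unit square. Consider the dynamics that resamples each of the blocks $p_1\le2/3$ and $p_1>1/3$ from its conditional Gibbs law at rate one. Let $Y$ be the ordinate of the first chain point with $p_1>2/3$, or $1$ if there is none. Let $Y'$ be that of the last point with $p_1\le1/3$, or $0$ if there is none.

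A left update samples a Gibbs chain in $(0,2/3]\times(0,Y]$. It passes through $(1/3,t)$ with probability within a factor $e^{\pm3\Delta}$ of
\begin{equation}\label{eq:steer}
\exp\Big\{-\frac\Delta\varepsilon\Big[\sqrt{2Y/3}-\sqrt{t/3}-\sqrt{(Y-t)/3}\Big]\Big\}.
\end{equation}
The bracket is at least $c(t-Y/2)^2$. The new chain passes through $(1/3,Y')$, and $Y'$ takes at most $N+1$ values. So $|Y'-Y/2|\le C\sqrt\varepsilon$ with probability at least $1-e^{-\Delta}$. Likewise, a right update gives $|Y-(1+Y')/2|\le C\sqrt\varepsilon$ with that probability.

The map $Y\mapsto1/2+Y/4$ contracts to $2/3$. After $O(\ln N)$ alternating updates we therefore have $|Y-2/3|\le C\sqrt\varepsilon$ with probability at least $1/2$, from any start. By Eq.~\eqref{eq:steer}, the next left update then passes through $(1/3,1/3)$ with probability at least $e^{-C\Delta}$. Given this, the left third of the chain has the Gibbs law of $(0,1/3]^2$, and one more right update yields a law independent of the start.

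The block dynamics performs exactly this sequence of updates in unit time with probability at least $e^{-g}$. Its time-one laws thus share a common component of mass $e^{-C\Delta}$, so its spectral gap is at least $e^{-C\Delta}$. Each conditional law is the Gibbs measure of a rectangle of size at most $\sqrt{2/3}\,r$. Hence
\[
{\rm Var}\,h\le e^{C\Delta}\sum_{\rm blocks}\mu\big({\rm Var}_{\rm block}h\big)\le2e^{C\Delta}\,\mathcal T\big(\sqrt{2/3}\,r\big)\,\mathcal E(h).
\]
After $O(\ln N)$ iterations we reach the first case.
\end{proof}

\section{The Annealing Barrier}\label{app:depth}

\emph{Upper bound.} By Eq.~\eqref{eq:tail} and the grid argument of Lemma~\ref{le:free}, w.o.p. $|\ell(R)-2r|\le gN^{1/6}$ for all rectangles. Since $0\le L(R)-\beta\ell(R)\le N$, Lemma~\ref{le:up} applies for every $\beta>0$ with $f=2\beta$ and $\Delta=\beta gN^{1/6}+N$.

Take $x$ of depth $D_*\ge1$, and let $A$ be the set of chains reachable from $x$ through lengths greater than $|x|-D_*$. It contains no ground state, and every exit leads to a chain of length $|x|-D_*$. Testing with $\mathbf 1_A$ and letting $\beta\to\infty$ for the fixed sample gives
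\[
D_*\le\liminf_{\beta\to\infty}\beta^{-1}\ln\trel\le CN^{1/6}\ln^3N .
\]

\emph{Lower bound.} Take the whole square, so that $\Lambda=n/2$, and let $F_0(s)$ be the maximal length of a chain through $z(s)$. We use two known facts about the Poisson model.
\begin{itemize}
\item[(i)] The process $\Lambda^{-1/3}[F_0(\sigma\Lambda^{2/3})-4\Lambda]$ converges in finite-dimensional distributions to $\mathcal A(\sigma)+\mathcal A'(\sigma)-2\sigma^2$, where $\mathcal A,\mathcal A'$ are independent Airy$_2$ processes~\cite{PS}. On compact intervals their increments are absolutely continuous with respect to Brownian motion~\cite{CH}.
\item[(ii)] The maximum of $|\xi|/\Lambda^{2/3}$ over all points of all longest chains is tight. This follows from the convergence of geodesics in Ref.~\cite{DV}.
\end{itemize}

Both facts transfer to fixed $N$. Couple the two models so that the smaller sample is a uniformly random subset of the larger. It omits a fraction of order $N^{-1/2}$ of the points, so each $F_0(s)$ changes by an amount bounded in probability. This transfers (i). With probability bounded below, the Poisson sample has between $N-\sqrt N$ and $N$ points and retains a prescribed longest chain of length at most $3\sqrt N$. That chain is then longest in the Poisson sample too, which transfers (ii).

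Choose $K$ so that the maximum in (ii) is at most $K$ with probability at least $1-\epsilon/3$. The limit in (i) is continuous and almost surely not monotone on $[K+1,K+2]$. So for some $\delta>0$, with probability at least $1-\epsilon/3$ for large $N$, there are $s'>s\ge(K+1)\Lambda^{2/3}$ with
\[
F_0(s')\ge F_0(s)+\delta N^{1/6}.
\]

W.o.p. the square with opposite corners $z(K\Lambda^{2/3})$ and $z((K+1)\Lambda^{2/3})$ contains a sample point. That point can be inserted into any chain of $S(z(s))$ lying in $|\xi|\le K\Lambda^{2/3}$. On these events, therefore, $S(z(s))$ contains no ground state.

Its longest member has length at least $F_0(s')$. To become longer it must leave $S(z(s))$, and hence visit a chain of length at most $F_0(s)$. Its depth is at least $\delta N^{1/6}$, which completes the proof of Theorem~\ref{th:depth}.

\end{document}
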